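# One contraction for non-conservative McKean equations and their particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Cavil, Oudjane and Russo proved well-posedness of a McKean equation with Feynman–Kac weights, and propagation of chaos for its particle system with mean square error $O(1/N)$. We give a short proof of both results. The equation and the particle system are fixed points of two averages of one contraction on a space of random Lipschitz functions. The distance between the fixed points is therefore at most twice the error of an i.i.d. average. The proof also removes the moment condition on the initial law and the Fourier condition on the kernel.

## 1. Introduction

### 1.1. The theorem

Fix $T>0$, a probability measure $\zeta_0$ on $\mathbb R^d$, and a probability density $K$ on $\mathbb R^d$. Let $\Phi,g,\Lambda$ be Borel functions of $(t,y,z)\in[0,T]\times\mathbb R^d\times\mathbb R$, with values in $\mathbb R^{d\times p}$, $\mathbb R^d$ and $\mathbb R$ respectively.

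**Hypothesis (H).** For some $L>0$:

- $\Phi,g,\Lambda$ are $L$-Lipschitz in $(y,z)$, and $K$ is $L$-Lipschitz;
- $|\Lambda|\le L$ and $K\le L$;
- $\Phi(t,0,0)$ and $g(t,0,0)$ are bounded in $t$.

Filtrations satisfy the usual conditions. An *input* is a pair $(Y_0,W)$, where $W$ is a $p$-dimensional $(\mathcal F_t)$-Brownian motion and $Y_0$ is $\mathcal F_0$-measurable with law $\zeta_0$. Given an input and a possibly random function $v_t(x)$, consider the following equation for a continuous adapted process $X=(Y,A)$:

$$
\begin{aligned}
Y_t&=Y_0+\int_0^t\Phi(s,Y_s,v_s(Y_s))\,dW_s+\int_0^t g(s,Y_s,v_s(Y_s))\,ds,\\
A_t&=\int_0^t\Lambda(s,Y_s,v_s(Y_s))\,ds .
\end{aligned}\tag{1}
$$

Write $k(y,a)$ for the function $x\mapsto e^aK(x-y)$. The *McKean equation* asks for a pair $(X,u)$ such that

$$
X\text{ solves (1) with }v=u,\qquad u_t=\mathbb E\,k(X_t).\tag{2}
$$

Given $N$ independent inputs on one filtered space, the *particle system* asks for processes $\Xi^i=(\xi^i,\alpha^i)$ such that

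$$
\Xi^i\text{ solves (1) with the $i$-th input and }v=u^N,\qquad
u^N_t=\frac1N\sum_{j=1}^N k(\Xi^j_t).\tag{3}
$$

These are equations (1.4) and (7.2) of [1], with the exponent of the weight given a name. In [1] the weights are defined path by path from $\xi$. This is equivalent: given $\xi$, the vector $\alpha\in[-LT,LT]^N$ solves a Lipschitz ordinary differential equation, so it is unique and is adapted when $\xi$ is.

**Theorem 1.** *Assume (H).*

**(a)** *For every input, (2) has exactly one solution. The function $u$ and the law of $X$ do not depend on the input or on the probability space.*

**(b)** *The system (3) has exactly one solution.*

**(c)** *Let $X^i$ solve (2) with the $i$-th input. There is $C=C(d,T,L)$ such that, for all $N$, $i\le N$ and $t\le T$,*

$$
\mathbb E\sup_{s\le T}|\Xi^i_s-X^i_s|^2+\mathbb E\|u^N_t-u_t\|_\infty^2\le \frac CN .
$$

**(d)** *If also $K\in W^{1,2}(\mathbb R^d)$, then*

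$$
\mathbb E\|u^N_t-u_t\|_2^2\le \frac{C\,(1+\|\nabla K\|_2^2)}{N}.
$$

Part (a) gives strong and weak existence, pathwise uniqueness and uniqueness in law. The $X^i$ are i.i.d., so (c) gives propagation of chaos.

### 1.2. Previous results

Theorem 1 contains the two main results of [1], Theorem 3.10 (well-posedness) and Theorem 7.1 (particle approximation). Those results assume in addition that $\Phi,g$ are bounded and that $\zeta_0$ has a second moment. For (c), they also assume that the Fourier transform $\widehat K$ is integrable. The journal versions [2, 3] allow unbounded $\Phi,g$, as in (H), and keep the same method.

That method has five stages.

1. For each law $m$ on path space, a first fixed point argument solves a "linking equation" for a function $u^m$.
2. The map $m\mapsto u^m$ is estimated in several metrics.
3. A second fixed point argument, in Wasserstein space, solves (2).
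4. The particle system is solved as a path-dependent SDE, after checking that $u^m$ is measurable and non-anticipating.
5. A coupling argument gives the rates.

Recent work on a path-dependent variant [4] also solves the Feynman–Kac equation as a separate stage. See [5, 6] for surveys. I know of no shorter published proof of the theorem.

One could instead regard $(Y,A)$ as an ordinary McKean–Vlasov process and follow Sznitman [7]. Written out, that route still needs a Wasserstein fixed point, a separate construction of the particle system, and a coupling argument. It also needs a further argument for the uniform bound in (c).

### 1.3. What is new

The proof below replaces the five stages by one Gronwall estimate, one contraction, and one bound for i.i.d. averages. The point is to take the function $u$ as the unknown and to allow it to be random. The same contraction then solves (2), solves (3), and compares the two solutions. No metric on measures, linking equation or path-dependent SDE appears.

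The statement is also stronger. It needs no moment of $\zeta_0$ and no condition on $\widehat K$.

The latter matters even for recovering [1] as stated. Theorem 7.1(2) of [1] asserts the $L^2$ rate for $K\in W^{1,2}$, but its proof uses Theorem 7.1(1) and Lemma 3.4(5) there, which both assume $\widehat K\in L^1$. The two conditions differ. The Epanechnikov kernel $c(1-|x|^2)_+$ is Lipschitz and lies in $W^{1,2}$. Its Fourier transform is a multiple of $|\theta|^{-d/2-1}J_{d/2+1}(|\theta|)$, which is not integrable for $d\ge3$.

The ingredients have precedents.

- Treating the weight as a state variable appears in Kurtz–Xiong [8], and for killed diffusions in Hambly–Jettkant [9].
- Benachour, Roynette, Talay and Vallois [10] take a fixed point on a deterministic coefficient instead of a law.
- Deriving a mean-field limit from the stability of a fixed point goes back to Tanaka; see [11], which treats additive noise in Wasserstein space.
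- Lemma 4 uses the dyadic argument familiar from the theorems of Morrey and Kolmogorov.

### 1.4. Tools

Besides Banach's fixed point theorem, Gronwall's lemma and the basic inequalities of stochastic calculus, the proof of Theorem 1 uses two textbook facts.

**Itô's theorem.** Suppose an SDE has progressively measurable coefficients that are Lipschitz in the state and bounded at the origin, both uniformly in $(t,\omega)$. Then it has a unique continuous adapted solution for each $\mathcal F_0$-measurable initial value [12, Theorem 3.1.1]. If the coefficients are deterministic, the solution is a measurable function of the initial value and the Brownian motion, and its law is determined by the initial law [13, §5.3.D].

**The Marcinkiewicz–Zygmund inequality** [14, §10.3]. For bounded i.i.d. real variables $Z_j$ and $q\ge2$,

$$
\mathbb E\Big|\frac1N\sum_{j=1}^N(Z_j-\mathbb EZ_j)\Big|^q\le c_q\,N^{-q/2}\,\mathbb E|Z_1|^q.\tag{4}
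$$

## 2. Proof of Theorem 1

Put $M=e^{LT}$ and $R=LM$. The letter $C$ denotes constants depending only on $d,T,L$.

Every solution of (1) has $|A_t|\le LT$. For $|a|\le LT$, the function $k(y,a)$ is $R$-Lipschitz with values in $[0,R]$. For two such points $X=(y,a)$ and $X'=(y',a')$, changing one coordinate at a time gives

$$
\begin{aligned}
\|k(X)-k(X')\|_\infty&\le 2R\,|X-X'|,\\
\|k(X)-k(X')\|_2&\le M\big(\sqrt L+\|\nabla K\|_2\big)\,|X-X'|.
\end{aligned}\tag{5}
$$

The second line is for $K\in W^{1,2}$. It uses $\|K\|_2^2\le L$ and $\|K(\cdot+h)-K\|_2\le|h|\,\|\nabla K\|_2$.

### 2.1. The Gronwall estimate

A *field* is a function $v_t(\omega,x)$ with values in $[0,R]$ that is $R$-Lipschitz in $x$ and progressively measurable for each $x$. For every field $v$, Itô's theorem gives a unique solution $X[v]=(Y[v],A[v])$ of (1). The function $k(X[v])$ is again a field.

**Lemma 2.** *For all fields $v,w$ and all $t\le T$,*

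$$
\mathbb E\sup_{s\le t}|X_s[v]-X_s[w]|^2\le C_0\int_0^t\mathbb E\|v_s-w_s\|_\infty^2\,ds,
\qquad C_0=C_0(T,L).
$$

*Proof.* Let $\Delta=X[v]-X[w]$. We have

$$
|v_s(Y_s[v])-w_s(Y_s[w])|\le R|\Delta_s|+\|v_s-w_s\|_\infty .
$$

So corresponding integrands in the two equations differ by at most $L(1+R)|\Delta_s|+L\|v_s-w_s\|_\infty$.

Let $\tau_n$ be the first time that $|\Delta|$ reaches $n$, and put $f(t)=\mathbb E\sup_{s\le t\wedge\tau_n}|\Delta_s|^2\le n^2$. Doob's inequality, the Itô isometry and Cauchy–Schwarz give

$$
f(t)\le C(T,L)\int_0^t\big(f(s)+\mathbb E\|v_s-w_s\|_\infty^2\big)\,ds .
$$

Apply Gronwall's lemma and let $n\to\infty$. ∎

### 2.2. The contraction: proof of (a) and (b)

Put $\lambda=16R^2C_0$ and

$$
\|v\|_*^2=\int_0^Te^{-\lambda t}\,\mathbb E\|v_t\|_\infty^2\,dt .
$$

After identifying fields at distance zero, they form a complete metric space. Indeed, a Cauchy sequence has a subsequence with summable increments. That subsequence converges uniformly in $x$ outside a progressive $dt\otimes\mathbb P$-null set. Its limit, set to $0$ on the null set, is a field, and dominated convergence gives convergence in $\|\cdot\|_*$.

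By (5), Lemma 2 and Fubini's theorem,

$$
\|k(X[v])-k(X[w])\|_*^2
\le4R^2C_0\int_0^T\mathbb E\|v_s-w_s\|_\infty^2\int_s^Te^{-\lambda t}\,dt\,ds
\le\tfrac14\|v-w\|_*^2 .
$$

Write $X^j[v]$ for the solution of (1) with the $j$-th input, and define

$$
(\Gamma v)_t=\mathbb E\,k(X_t[v]),\qquad
(\Gamma_Nv)_t=\frac1N\sum_{j=1}^Nk(X^j_t[v]).
$$

Expectations and averages of fields are fields. By Jensen's inequality and the triangle inequality, **both $\Gamma$ and $\Gamma_N$ are $\frac12$-contractions**. Each therefore has a unique fixed point, which we call $u$ and $u^N$ respectively.

By Lemma 2, fields at distance zero give indistinguishable solutions of (1). So, after replacing each fixed point by its image, the identities $u=\Gamma u$ and $u^N=\Gamma_Nu^N$ hold almost surely for all $(t,x)$.

These identities are exactly (2) and (3), with $X=X[u]$ and $\Xi^i=X^i[u^N]$. Conversely, in any solution of (2) or (3), the function $u$ or $u^N$ is a field, because it is an average of functions $k(y,a)$ with $|a|\le LT$. It is therefore the fixed point. This proves existence and pathwise uniqueness in (a) and (b).

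Finally, $u$ is deterministic. For a deterministic field $v$, the law of $X[v]$ is the same for all inputs on all spaces, and hence so is $\Gamma v$. Thus $u$ is the fixed point for every input, and the law of $X[u]$ is always the same. This completes (a). ∎

### 2.3. Approximate fixed points

**Lemma 3.** *Let $v$ be a field. Put $\varepsilon=\Gamma_Nv-v$ and $\eta=\sup_{t\le T}\mathbb E\|\varepsilon_t\|_\infty^2$. Then, for all $i$ and $t$,*

$$
\mathbb E\sup_{s\le T}|\Xi^i_s-X^i_s[v]|^2+\mathbb E\|u^N_t-v_t\|_\infty^2\le C\eta .
$$

*If $K\in W^{1,2}$, then also*

$$
\mathbb E\|u^N_t-v_t\|_2^2\le C(1+\|\nabla K\|_2^2)\,\eta+2\,\mathbb E\|\varepsilon_t\|_2^2 .
$$

*Proof.* We have

$$
u^N-v=(\Gamma_Nu^N-\Gamma_Nv)+\varepsilon
=\frac1N\sum_{j=1}^N\big(k(\Xi^j)-k(X^j[v])\big)+\varepsilon.\tag{6}
$$

The first equality gives $\|u^N-v\|_*\le\frac12\|u^N-v\|_*+\|\varepsilon\|_*$, so $\|u^N-v\|_*^2\le4T\eta$. By Lemma 2,

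$$
\mathbb E\sup_{s\le T}|\Xi^i_s-X^i_s[v]|^2\le 4TC_0e^{\lambda T}\eta\qquad\text{for every }i.
$$

The other two bounds follow by applying (5) to each term of the sum in (6). ∎

### 2.4. The sampling error: proof of (c) and (d)

Take $v=u$ in Lemma 3. Since $u$ is deterministic, the processes $X^j[u]=X^j=(Y^j,A^j)$ are i.i.d., and

$$
\varepsilon_t=\frac1N\sum_{j=1}^N\big(k(X^j_t)-\mathbb E\,k(X^j_t)\big).
$$

Parts (c) and (d) therefore follow from the next lemma.

**Lemma 4.** $\ \mathbb E\|\varepsilon_t\|_2^2+\mathbb E\|\varepsilon_t\|_\infty^2\le C/N$.

*Proof.* Fix $t$ and drop it from the notation. Apply (4) to $Z_j=e^{A^j}H(x-Y^j)$, first with $H=K$ and then with $H=K(\cdot+h)-K$. Integrating in $x$ gives

$$
\begin{aligned}
\mathbb E\|\varepsilon\|_q^q&\le c_qM^qN^{-q/2}\,\|K\|_q^q,\\
\mathbb E\|\varepsilon(\cdot+h)-\varepsilon\|_q^q&\le c_qM^qN^{-q/2}\,\|K(\cdot+h)-K\|_q^q .
\end{aligned}\tag{7}
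$$

The first line with $q=2$ is the $L^2$ bound.

Now take $q=d+2$. Since $\|H\|_q^q\le\|H\|_\infty^{d+1}\|H\|_1$,

$$
\|K\|_q^q\le L^{d+1},\qquad \|K(\cdot+h)-K\|_q^q\le2(L|h|)^{d+1}.\tag{8}
$$

Let $m_n(x)$ be the mean of $\varepsilon$ over the ball $B(x,2^{-n})$. The difference $m_{n+1}(x)-m_n(x)$ is the mean of $\varepsilon(z)-\varepsilon(y)$ over $z\in B(x,2^{-n-1})$ and $y\in B(x,2^{-n})$. Jensen's inequality and the substitution $z=y+h$ give

$$
\|m_0\|_\infty^q\le C\|\varepsilon\|_q^q,\qquad
\|m_{n+1}-m_n\|_\infty^q\le C\,2^{2nd}\int_{|h|\le2^{1-n}}\|\varepsilon(\cdot+h)-\varepsilon\|_q^q\,dh .
$$

By (7) and (8), $\mathbb E\|m_0\|_\infty^q\le CN^{-q/2}$ and

$$
\mathbb E\|m_{n+1}-m_n\|_\infty^q\le C\,2^{2nd}\,2^{-nd}\,2^{-n(d+1)}N^{-q/2}=C\,2^{-n}N^{-q/2}.
$$

Since $\varepsilon$ is continuous, $\varepsilon=m_0+\sum_{n\ge0}(m_{n+1}-m_n)$ pointwise. Minkowski's inequality now gives

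$$
\big(\mathbb E\|\varepsilon\|_\infty^2\big)^{1/2}\le\big(\mathbb E\|\varepsilon\|_\infty^q\big)^{1/q}
\le CN^{-1/2}\Big(1+\sum_{n\ge0}2^{-n/q}\Big)\le CN^{-1/2}.\qquad∎
$$

This completes the proof of Theorem 1.

## 3. Further results of [1]

This section is not needed for Theorem 1. It shows that the results of [1] on dependent noises, time discretization and continuous coefficients also follow quickly.

### 3.1. Dependent noises ([1, Proposition 7.2])

Sections 2.1–2.3 did not use independence, so they apply to any $N$ inputs on a common filtered space. In particular, (3) is well posed and the $Y^j$ have a common law $\mu$. Put

$$
D=\sup_{\varphi}\ \mathbb E\Big|\frac1N\sum_j\varphi(Y^j)-\int\varphi\,d\mu\Big|^2,
$$

where $\varphi$ ranges over continuous real functions on path space with $|\varphi|\le1$.

**Corollary 5.** *Suppose $K(x)=\int e^{\mathrm i\theta\cdot x}\kappa(\theta)\,d\theta$ with $\kappa\in L^1$. Then, without independence, Theorem 1(c) holds with $C\|\kappa\|_1^2D$ in place of $C/N$.*

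*Proof.* The functional

$$
\varphi_{t,\theta}(y)=\exp\Big(-\mathrm i\theta\cdot y_t+\int_0^t\Lambda(s,y_s,u_s(y_s))\,ds\Big)
$$

is deterministic, continuous and bounded by $M$. For $\varepsilon=\Gamma_Nu-u$,

$$
\|\varepsilon_t\|_\infty\le\int|\kappa(\theta)|\,\Big|\frac1N\sum_j\varphi_{t,\theta}(Y^j)-\int\varphi_{t,\theta}\,d\mu\Big|\,d\theta .
$$

Separating real and imaginary parts and using Minkowski's inequality, we get $\mathbb E\|\varepsilon_t\|_\infty^2\le2M^2\|\kappa\|_1^2D$. Apply Lemma 3. ∎

For independent inputs, $D\le1/N$. So under the Fourier hypothesis of [1], this argument gives the rate in (c) without Lemma 4.

### 3.2. The Euler scheme ([1, Proposition 8.1])

Assume (H). Assume also that $|\Phi|,|g|\le L$, and that $\Phi,g,\Lambda$ are $\frac12$-Hölder in $t$ with constant $L$. Let $0<\delta\le T$ and $r(s)=\delta\lfloor s/\delta\rfloor$. The Euler scheme $(\widetilde\Xi^i,\tilde u)$ is defined by (3), with every integrand in (1) evaluated at time $r(s)$ instead of $s$.

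**Corollary 6.** *For all $i$ and $t$,*

$$
\mathbb E\sup_{s\le T}|\widetilde\Xi^i_s-\Xi^i_s|^2+\mathbb E\|\tilde u_t-u^N_t\|_\infty^2\le C\delta .
$$

*If $K\in W^{1,2}$, then also $\mathbb E\|\tilde u_t-u^N_t\|_2^2\le C(1+\|\nabla K\|_2^2)\,\delta$.*

*Proof.* The function $\tilde u$ is a field. The coefficients are bounded, so $\mathbb E|\widetilde\Xi^i_s-\widetilde\Xi^i_{r(s)}|^2\le C\delta$. By (5), $\mathbb E\|\tilde u_s-\tilde u_{r(s)}\|_\infty^2\le C\delta$.

Hence $\widetilde\Xi^i$ solves (1) with $v=\tilde u$, up to errors in the integrands of mean square at most $C\delta$. The proof of Lemma 2, with these errors in place of $\|v_s-w_s\|_\infty$, gives

$$
\mathbb E\sup_{s\le T}|\widetilde\Xi^i_s-X^i_s[\tilde u]|^2\le C\delta .
$$

By (5), the residual

$$
\varepsilon=\Gamma_N\tilde u-\tilde u=\frac1N\sum_j\big(k(X^j[\tilde u])-k(\widetilde\Xi^j)\big)
$$

satisfies $\mathbb E\|\varepsilon_t\|_\infty^2\le C\delta$. If $K\in W^{1,2}$, it also satisfies $\mathbb E\|\varepsilon_t\|_2^2\le C(1+\|\nabla K\|_2^2)\delta$. Apply Lemma 3 with $v=\tilde u$ and use the triangle inequality. ∎

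### 3.3. Continuous coefficients ([1, Theorems 4.2 and 5.1])

**Corollary 7.** *Let $K$ be as in (H). Let $\Phi,g,\Lambda$ be bounded, Borel, and continuous in $(y,z)$ for each $t$. Then (2) has a solution for some input. If $\Phi,g$ are also Lipschitz in $(y,z)$, uniformly in $t$, then (2) has a solution for every input.*

*Proof.* Write (1) as $dX=\sigma\,dW+b\,dt$, with $\sigma=\binom{\Phi}{0}$ and $b=\binom{g}{\Lambda}$. Mollify in $(y,z)$. This gives Lipschitz coefficients $\sigma_n,b_n$ with the same bounds, converging locally uniformly in $(y,z)$ for each $t$. Let $(X^n,u^n)$ be the solutions given by Theorem 1(a). Below, $c$ denotes constants independent of $n$.

The law of $X^n_0$ is fixed, and $\mathbb E|X^n_t-X^n_s|^4\le c|t-s|^2$. By Kolmogorov's tightness criterion and Skorokhod's representation theorem, we may pass to a subsequence and to copies such that $X^n\to X=(Y,A)$ uniformly, almost surely.

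Define $u_t=\mathbb E\,k(X_t)$. As in (5),

$$
\|u^n_t-u_t\|_\infty\le c\,\mathbb E\big[1\wedge|X^n_t-X_t|\big]\longrightarrow0 .
$$

Thus $u^n_t(Y^n_t)\to u_t(Y_t)$. It follows that $\sigma^n_t:=\sigma_n(t,Y^n_t,u^n_t(Y^n_t))$ converges boundedly to $\sigma_t:=\sigma(t,Y_t,u_t(Y_t))$. Likewise $b^n_t\to b_t$.

The processes

$$
Z^n_t=X^n_t-X^n_0-\int_0^tb^n_s\,ds
\qquad\text{and}\qquad
Z^n_t(Z^n_t)^\top-\int_0^t\sigma^n_s(\sigma^n_s)^\top ds
$$

are martingales in the filtration of $X^n$, since this is a property of its law. They converge almost surely and are bounded in $L^2$. Test their increments over $[s,t]$ against bounded continuous functions of $X^n|_{[0,s]}$ and let $n\to\infty$. This shows that $Z=X-X_0-\int b_s\,ds$ is a continuous martingale in the filtration of $X$, with bracket $\int\sigma_s\sigma_s^\top ds$.

A continuous martingale with this bracket equals $\int\sigma_s\,dW_s$ for a Brownian motion $W$ on an extension of the space [15, Theorem II.7.1′]. So $(X,u)$ solves (2).

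Now suppose that $\Phi,g$ are Lipschitz, and keep this $u$, which is bounded and Lipschitz in $x$. With $v=u$, the first line of (1) is a Lipschitz SDE for $Y$ alone. It has a solution for every input, always with the same law. Since $A$ is a function of $Y$, the identity $u_t=\mathbb E\,k(X_t)$ holds for every input. ∎
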